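\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\wm}{\omega_{\mathrm m}}
\begin{document}

\begin{frontmatter}

\title{Exact self-consistent theory of intrinsic localized modes:
uniqueness in the monatomic chain and a sharp error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The self-consistency equations for intrinsic localized modes (ILMs) in
infinite lattices with hard quartic anharmonicity are studied with all
harmonics retained. For the monatomic chain we prove that at every
frequency above the phonon band there is exactly one even (Page) and
exactly one odd (Sievers--Takeno) single-humped ILM. Each depends
analytically on the frequency, and a Green's function iteration converges
to it geometrically from every single-humped initial profile of the same
symmetry. In any dimension we prove that the least mean anharmonic energy
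of an ILM lies between $0.9705$ and $1$ times its one-harmonic value. The
corresponding error in the frequency is below $0.76\%$ at all amplitudes.

\noindent PACS: 63.20.Pw,\,\, 63.20.Ry,\,\, 05.45.Yv
\end{abstract}

\begin{keyword}
Intrinsic localized mode; Fermi--Pasta--Ulam chain; Uniqueness;
Rotating-wave approximation.
\end{keyword}

\end{frontmatter}

\section{Introduction}

An anharmonic lattice without defects can carry periodic vibrations that
stay localized in space, known as intrinsic localized modes (ILMs) or
discrete breathers \cite{FW,FG}. The standard examples are the odd mode
\cite{ST} and the even mode \cite{Page} of the monatomic chain with hard
quartic anharmonicity. Hizhnyakov, Shelkan and Klopov \cite{HSK} described
an ILM as the linear local mode of a defect that the ILM itself creates.
This gives self-consistency equations for an infinite lattice. Their
theory keeps one harmonic, and the evidence for its accuracy and for the
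convergence of its iteration is numerical.

Rigorous work has concentrated on existence. Breathers are known to exist
for weakly coupled oscillators \cite{MA}, for homogeneous potentials
\cite{Flach}, and, by a variational method, for convex quartic potentials
in one and higher dimensions \cite{AKK}. In the chain, both the even and
the odd mode have been constructed near the band edge \cite{James} and in
the regime of strong localization \cite{YD}. Computer-assisted proofs
cover particular parameter values \cite{AK}. Between these regimes the two
modes have been followed numerically \cite{SJCA}. We know of no proof that
each of them is unique and forms one branch over all frequencies. Nor do
we know of an error bound for the one-harmonic theory of a lattice that
holds at all amplitudes; for a single oscillator the error is known
\cite{FW}.

Both results are proved here. Section 2 gives the exact self-consistency
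equation and an iteration for it. Section 3 shows that in the chain this
equation has exactly one single-humped solution of each symmetry at every
frequency above the band, and that the iteration converges to it
(Theorem 1). Section 4 bounds the error of the one-harmonic theory in any
dimension (Theorem 2).

The iteration is a nonlinear power method of a familiar kind
\cite{Boyd,Petv}. The use of invariant cones of single-humped profiles
follows Herrmann and Matthies \cite{Her,HM1}, who also proved uniqueness
for a convolution equation with a piecewise linear nonlinearity
\cite{HM2}. The main new step is an estimate of the small variations of an
ILM that holds at every frequency and requires no approximate solution.

\section{Exact self-consistency equations}

Consider an infinite periodic lattice of any dimension whose potential
energy, in mass-weighted displacements $u$, is
\begin{equation}
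V=\tfrac12\,u\cdot Lu+\tfrac14\sum_n (Du)_n^4 . \label{V}
\end{equation}
Here $L$ and $D\neq0$ are periodic matrices of finite range,
$0\le L\le\wm^2$, and $\wm$ is the top phonon frequency. The index $n$
labels the anharmonic springs, finitely many per cell. The equation of
motion is $\ddot u=-Lu-D^{T}(Du)^3$, with powers taken componentwise.

By an ILM of frequency $\omega>\wm$ we mean a nonzero solution
$u\in C^2(\mathbb R;\ell^2)$ with $u(-t)=u(t)$ and
$u(t+\pi/\omega)=-u(t)$. It is a series in $\cos k\theta$ with $k$ odd,
where $\theta=\omega t$, and it is determined by its values on
$I=[0,\pi/2]$. We write $\langle\cdot\rangle$ for the mean over $I$ and
$|\cdot|_q$ for the $\ell^q$ norm, and put
\[
(v,w)=\sum_n\langle v_nw_n\rangle,\qquad
\|v\|_q^q=\sum_n\langle|v_n|^q\rangle .
\]
The corresponding spaces are denoted by $L^q$.

Let $y=Du/\omega$. Solving the equation of motion for each harmonic gives
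\begin{equation}
y=\cG y^3,\qquad
\cG F=2\sum_{k=1,3,\dots}\cos k\theta\;G_k\langle F\cos k\theta\rangle ,
\label{exact}
\end{equation}
where $G_k=D(k^2-L/\omega^2)^{-1}D^T$ is the harmonic Green's function at
frequency $k\omega$, scaled and written in the spring variables. Since
$L\ge0$, we have as quadratic forms
\begin{equation}
0\le G_k\le G_1/k^2 . \label{Gk}
\end{equation}
The $k$th term of $\cG F$ thus has $\ell^2$ norm at most
$\mathrm{const}\,\|F\|_{4/3}/k^2$. Hence $\cG$ maps bounded sets of
$L^{4/3}$ to bounded equicontinuous sets of $C(I;\ell^2)\subset L^4$.
Every nonzero solution $y\in L^4$ of (\ref{exact}) therefore gives an ILM.
Its mean anharmonic energy is $U=\omega^4\|y\|_4^4/4$.

If we set $y=A\cos\theta$ and keep only $k=1$, we get
\begin{equation}
A=\tfrac34\,G_1A^3 . \label{one}
\end{equation}
This is the self-consistency condition of \cite{HSK} for the potential
(\ref{V}).

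To solve (\ref{exact}), define on the sphere $\|x\|_4=1$
\begin{equation}
J(x)=(x^3,\cG x^3),\qquad Tx=\cG x^3/\|\cG x^3\|_4 . \label{T}
\end{equation}
Suppose $J(x)>0$, and put $\tilde x=Tx$ and $b=\|\cG x^3\|_4$. H\"older's
inequality gives $J(x)=b\,(x^3,\tilde x)\le b$, with equality only if
$\tilde x=x$. Since $\cG\ge0$, we also have
$2b=2(\tilde x^3,\cG x^3)\le J(x)+J(\tilde x)$. Therefore
\begin{equation}
J(Tx)\ge J(x),\quad\text{with equality only if } Tx=x. \label{mono}
\end{equation}
The fixed points of $T$ correspond one to one to the ILMs, through
\begin{equation}
y=x/\sqrt{J(x)},\qquad U=\omega^4/\big(4J(x)^2\big). \label{UJ}
\end{equation}

\section{Uniqueness for the monatomic chain}

Take unit masses and
\[
V=\sum_n\Big[\tfrac12K_2(u_n-u_{n-1})^2+\tfrac14K_4(u_n-u_{n-1})^4\Big],
\qquad K_2\ge0,\quad K_4>0 ,
\]
so that $\wm=2\sqrt{K_2}$. By rescaling $u$ we may assume $K_4=1$. We
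choose $(Du)_n=(-1)^n(u_n-u_{n-1})$. Then $G_k=B(k^2-\kappa B)^{-1}$,
where
\[
(By)_n=y_{n-1}+2y_n+y_{n+1},\qquad \kappa=K_2/\omega^2\in[0,\tfrac14).
\]
Let $H$ be the inverse of $-d^2/d\theta^2$ on $I$ with the conditions
$v'(0)=v(\pi/2)=0$:
\begin{equation}
(Hv)(\theta)=\int_I\Big(\frac\pi2-\max(\theta,\theta')\Big)
v(\theta')\,d\theta',\qquad H\cos k\theta=\frac{\cos k\theta}{k^2}.
\label{H}
\end{equation}
We have $\cG=\sum_{j\ge0}\kappa^j(HB)^{j+1}$, and (\ref{exact}) is
equivalent to
\begin{equation}
y=HBf(y),\qquad f(y)=\kappa y+y^3 . \label{chain}
\end{equation}
Both $H$ and $B$ are positive semidefinite and have nonnegative kernels.

We label the even symmetry $u_{n-1}=-u_{-n}$ by $\nu=1$ and the odd
symmetry $u_n=u_{-n}$ by $\nu=2$. A profile $y\in L^4$ is called
\emph{single-humped} if, almost everywhere on $I$,
\begin{equation}
y_n=y_{\nu-1-n}\quad(n\in\mathbb Z),\qquad
y_0\ge y_1\ge y_2\ge\dots\ge0 . \label{cone}
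\end{equation}
Thus adjacent bonds vibrate in antiphase, and the size of their
deformation decreases away from the center.

These profiles form a closed convex cone. The conditions (\ref{cone}) are
clearly preserved by cubing and by $H$. They are also preserved by $B$.
Indeed, the differences $\delta_n=y_{n-1}-y_n$ obey
$\delta_{\nu-n}=-\delta_n$. On such sequences, restricted to $n\ge\nu$,
the matrix $B$ acts as a positive semidefinite matrix $B_a$ with
nonnegative entries. Its rows agree with those of $B$ except for the
first, which is
\[
(B_a\delta)_1=\delta_1+\delta_2\quad(\nu=1),\qquad
(B_a\delta)_2=2\delta_2+\delta_3\quad(\nu=2).
\]
So $T$ maps the set $\Sigma$ of single-humped profiles of unit norm into
itself, and $J>0$ on $\Sigma$. We shall show that every fixed point in
$\Sigma$ attracts its neighbors, and deduce that there is exactly one.

\medskip\noindent\emph{Two auxiliary facts.}
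Let $E$ be a symmetric nonnegative kernel in the variable $i=(n,\theta)$,
and let $W>0$. Expanding the square gives the classical ground-state
identity
\begin{equation}
(w,Ew)=\Big(w^2,\frac{EW}{W}\Big)-\frac12\iint E(i,j)W(i)W(j)
\Big[\frac{w(i)}{W(i)}-\frac{w(j)}{W(j)}\Big]^2 , \label{schur}
\end{equation}
valid when the first term on the right is finite. For $E=HB_a$ the double
integral vanishes only if $w/W$ is constant.

Next, let $\rho\ge0$ be a nonincreasing $C^1$ function on $I$. The two
largest eigenvalues of $H_\rho=\sqrt\rho\,H\sqrt\rho$ satisfy
\begin{equation}
\lambda_2(\rho)\le\lambda_1(\rho)/9 . \label{nine}
\end{equation}
Ratio bounds of this kind, and the method of proof, are known
\cite{AB,Kiss}; we include the short argument. By continuity we may assume
$\rho>0$. Solve $-v''=\beta^2\rho v$, $v'(0)=0$, in the form
$v=r\cos\varphi$, $v'=-\beta\sqrt\rho\,r\sin\varphi$. Then
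\[
\varphi'=\beta\sqrt\rho+q\sin2\varphi,\qquad\varphi(0)=0,\qquad
q=-\rho'/(4\rho)\ge0 .
\]
The value $\varphi(\pi/2)$ increases strictly with $\beta$. It equals
$\pi/2$ at $\beta_1=\lambda_1^{-1/2}$ and $3\pi/2$ at
$\beta_2=\lambda_2^{-1/2}$. The solution $\varphi_1$ for $\beta_1$ stays
in $[0,\pi/2]$, so $3\sin2\varphi_1\ge\sin6\varphi_1$. Hence $3\varphi_1$
is a supersolution for $\beta=3\beta_1$. This gives
$\beta_2\ge3\beta_1$, which is (\ref{nine}).

\medskip\noindent\emph{The shape of a solution.}
Let $y\ne0$ be any single-humped solution of (\ref{chain}). By that
equation each $y_n$ is $C^2$, concave, nonincreasing in $\theta$, and
positive for $\theta<\pi/2$. Put
\[
p_n=\kappa+3y_n^2,\qquad s_n=\kappa+y_{n-1}^2+y_{n-1}y_n+y_n^2,
\]
and $d_n=f(y_{n-1})-f(y_n)=s_n\delta_n$. Taking differences in
(\ref{chain}) gives $\delta=HBd$ on the whole chain, and $\delta=HB_ad$ on
$n\ge\nu$. Since $\delta\ne0$, it follows that $\delta_n>0$ for $n\ge\nu$
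and $\theta<\pi/2$. Identity (\ref{schur}) with $W=d$ then shows that
\begin{equation}
0\le R\le1,\qquad R=\sqrt s\,HB_a\sqrt s , \label{R}
\end{equation}
and that the kernel of $1-R$ is spanned by $\sqrt s\,\delta$.

Let $\xi_n=n-\nu/2$. Consider the class of profiles
$(\xi_n\eta_n)_{n\ge\nu}$ with $\eta_n(\theta)$ nonnegative and
nonincreasing in $n$. It is preserved by $H$. It is preserved by
multiplication by $s$, because $s_n$ is nonincreasing for $n\ge1$.

To see that $B_a$ preserves it, write $B_a(\xi\eta)=\xi\tilde\eta$. Set
$e_n=\eta_n-\eta_{n+1}$ for $n\ge\nu$, and $e_{\nu-1}=0$. Then
$\tilde\eta_n=4\eta_n+(\xi_{n-1}e_{n-1}-\xi_{n+1}e_n)/\xi_n$, so
\[
\tilde\eta_n-\tilde\eta_{n+1}=\frac{\xi_{n-1}}{\xi_n}e_{n-1}
+\Big(4-\frac{\xi_{n+1}}{\xi_n}-\frac{\xi_n}{\xi_{n+1}}\Big)e_n
+\frac{\xi_{n+2}}{\xi_{n+1}}e_{n+1}\ge0 ,
\]
because $1\le\xi_{n+1}/\xi_n\le3$.

Now apply $(HB_as)^j$ to the profile equal to $1$ at $n=\nu$ and to $0$
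elsewhere. By the spectral theorem $R^j$ tends strongly to the projection
on $\sqrt s\,\delta$. The iterates therefore converge, in $L^2$ with
weight $s$, to a positive multiple of $\delta$. So $\delta$ belongs to the
class. In particular
\begin{equation}
\delta_{n+1}\le m\,\delta_n\quad(n\ge\nu),\qquad
m=\begin{cases}3,&\nu=1,\\2,&\nu=2.\end{cases} \label{shape}
\end{equation}

\medskip\noindent\emph{Variations away from the center.}
Small variations of the mode are governed by the quadratic form
\begin{equation}
Q(w)=(w,w/p)-(w,HBw), \label{Q}
\end{equation}
defined for $w_n=w_{\nu-1-n}$ with $(w,w/p)<\infty$. Our aim is to show
that $Q$ is positive on a hyperplane.

Let $P(w)$ be the expression (\ref{Q}) with the sums restricted to
$n\ge\nu$ and $B$ replaced by $B_a$. To bound $P$ we use
\[
W_n=m^2d_n+d_{n+1},\qquad Z_n=(HBW)_n=m^2\delta_n+\delta_{n+1}.
\]
Expanding $f$ about $y_n$ and using (\ref{shape}), we find for $n\ge\nu$
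\[
W_n-p_nZ_n=m^2\delta_n^2(3y_n+\delta_n)
-\delta_{n+1}^2(3y_n-\delta_{n+1})\ge0 .
\]
Thus $(HB_aW)_n=Z_n\le W_n/p_n$ for $n>\nu$. At $n=\nu$ there is a gain.
For $\nu=1$ we have $W_0+W_1=d_1+d_2$ and $Z_1\le12\delta_1$, so
\[
(HB_aW)_1=Z_1-H(d_1+d_2)=Z_1-\delta_1\le\tfrac{11}{12}Z_1 .
\]
For $\nu=2$ we have $W_1=d_2$ and $d_3\le2d_2$. Hence
$Z_2\le6\delta_2=6H(2d_2+d_3)\le24Hd_2$, and
\[
(HB_aW)_2=Z_2-Hd_2\le\tfrac{23}{24}Z_2 .
\]
In both cases (\ref{schur}) yields
\begin{equation}
P(w)\ge\frac1{12\nu}\,\langle w_\nu^2/p_\nu\rangle . \label{P}
\end{equation}
Moreover, $P(w)=0$ forces $w_\nu=0$ and $w/W$ to be constant. So $P(w)>0$
unless $w_n=0$ for all $n\ge\nu$.

\medskip\noindent\emph{The even mode.}
Let $\nu=1$, $z=w_0+w_1$ and $\rho=2p_0+12p_1$. By (\ref{P}) and the
Cauchy--Schwarz inequality,
\begin{equation}
\tfrac12Q(w)=\tfrac12\langle w_0^2/p_0\rangle+P(w)-\langle zHz\rangle
\ge\langle z^2/\rho\rangle-\langle zHz\rangle . \label{Qeven}
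\end{equation}
We claim that $\lambda_1(\rho)<9$. Write $B_a=CC^T$, where
$(Ca)_n=a_{n-1}+a_n$ and $a_0=0$. Then (\ref{R}) implies
$H^{1/2}C^TsCH^{1/2}\le1$. Testing this on $a=(4\phi,\phi,0,0,\dots)$
gives
\begin{equation}
\big\langle(16s_1+25s_2)(H^{1/2}\phi)^2\big\rangle
\le17\langle\phi^2\rangle . \label{test}
\end{equation}
Substitute $y_0=y_1+\delta_1$ and $y_2=y_1-\delta_2$. Using first
$\delta_1\ge\delta_2/3$ and then $0\le\delta_2\le y_1$, we obtain
\begin{align*}
&9(16s_1+25s_2)-17\rho\\
&\quad=131\kappa+393y_1^2+228y_1\delta_1+42\delta_1^2
-675y_1\delta_2+225\delta_2^2\\
&\quad\ge393y_1^2-599y_1\delta_2+225\delta_2^2\ \ge\ 19y_1^2 .
\end{align*}
This is positive for $\theta<\pi/2$. Taking for $\phi$ in (\ref{test}) the
top eigenfunction of $H^{1/2}\rho H^{1/2}$ proves the claim.

By (\ref{nine}), $\lambda_2(\rho)<1$. Consider the hyperplane on which
$z/\sqrt\rho$ is orthogonal to the top eigenfunction of $H_\rho$. There
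the right side of (\ref{Qeven}) is positive if $z\ne0$. If $z=0$ and
$w\ne0$, the middle expression is positive. So $Q$ is positive on this
hyperplane.

\medskip\noindent\emph{The odd mode.}
Let $\nu=2$, so that $w_0=w_1$. Then
\[
\tfrac12Q(w)=\langle w_1^2/p_1\rangle-3\langle w_1Hw_1\rangle
-2\langle w_2Hw_1\rangle+P(w).
\]
By (\ref{P}) and $p_2\le p_1$,
\[
2\langle w_2Hw_1\rangle
\le\tfrac1{24}\langle w_2^2/p_2\rangle+24\langle p_2(Hw_1)^2\rangle
\le P(w)+24\langle p_1(Hw_1)^2\rangle .
\]
With $\zeta=w_1/\sqrt{p_1}$ this gives
\begin{equation}
\tfrac12Q(w)\ge
\big\langle\zeta\,(1-3H_{p_1}-24H_{p_1}^2)\,\zeta\big\rangle .
\label{Qodd}
\end{equation}
Equation (\ref{chain}) and $y_0=y_1$ imply
$y_1\ge3Hf(y_1)\ge H(p_1y_1)$. So $\lambda_1(p_1)\le1$, by (\ref{schur})
with $E=H$ and $W=p_1y_1$. Then $\lambda_2(p_1)\le1/9$ by (\ref{nine}).

Consider the hyperplane on which $\zeta$ is orthogonal to the top
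eigenfunction of $H_{p_1}$. There the right side of (\ref{Qodd}) is at
least $(1-\frac39-\frac{24}{81})\langle\zeta^2\rangle
=\frac{10}{27}\langle\zeta^2\rangle$. If $\zeta=0$ and $w\ne0$, then
$Q(w)=2P(w)>0$. Again $Q$ is positive on a hyperplane.

\medskip\noindent\emph{Every solution attracts the iteration.}
Let $X$ be the subspace of $L^4$ with $v_n=v_{\nu-1-n}$, and let
$\cK v=3\cG(y^2v)$ on $X$. This operator is compact: keeping finitely many
sites of $y$ and finitely many harmonics of $\cG$ approximates it in norm
by operators of finite rank. It is symmetric and nonnegative in the scalar
product $(y^2v,w)$, so its eigenvalues are real and nonnegative. We have
$\cK y=3y$, and the hyperplane $X_0=\{v:(y^3,v)=0\}$ is invariant.

Suppose that $\cK$ has an eigenvector $v\in X_0$ with eigenvalue at least
$1$. Every $\psi$ in the plane spanned by $y$ and $v$ then equals
$\cK\phi$ for some $\phi$ in that plane, and
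$(y^2\phi,\psi)\le(y^2\psi,\psi)$. Put $g=\kappa\psi+3y^2\phi$ and
$w=p\psi$. Then $\psi=HBg$ and $(g,\psi)\le(w,\psi)$. Since $HB\ge0$,
\[
(w,HBw)\ge2(w,HBg)-(g,HBg)\ge(w,\psi)=(w,w/p).
\]
Thus $Q\le0$ on a two-dimensional space. This is impossible, because $Q$
is positive on a hyperplane. So the spectral radius of $\cK$ on $X_0$ is
less than $1$.

The derivative of $T$ at $x=y/\|y\|_4$ is
$v\mapsto\cK v-(x^3,\cK v)\,x$. It annihilates $x$ and equals $\cK$ on
$X_0$, so its spectral radius is less than $1$. In an equivalent norm on
$X$, the map $T$ is therefore a contraction of a small ball around $x$.

\medskip\noindent\emph{Existence, uniqueness and convergence.}
Take any $x\in\Sigma$. Along its orbit the normalizing factors in
(\ref{T}) are at least $J(x)>0$. The iterates $T^jx$, $j\ge1$, are thus
bounded and equicontinuous in $C(I;\ell^2)$. By (\ref{cone}) they satisfy
$(T^jx)_n^2\le\mathrm{const}/(|n|+1)$, so their tails are uniformly small
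in $\ell^4$. By the Arzel\`a--Ascoli theorem the orbit has a limit point
$x_*\in\Sigma$.

By continuity and (\ref{mono}), $J(Tx_*)=J(x_*)$, so $x_*$ is a fixed
point. The orbit enters the contraction ball of $x_*$, and hence converges
to $x_*$ geometrically.

The basins of attraction of the fixed points are therefore disjoint,
relatively open sets that cover $\Sigma$. But $\Sigma$ is connected, since
any two of its points are joined by a normalized segment. So there is
exactly one fixed point. By (\ref{mono}) it maximizes $J$ on $\Sigma$.

\medskip\noindent\emph{Localization and dependence on the frequency.}
Choose $\varepsilon>0$ with $4(\kappa+\varepsilon)<1$, and let
$c_n=\langle y_n\cos\theta\rangle$. For large $n$ we have
$y_{n-1}^2\le\varepsilon$, so (\ref{chain}) gives
$c_n\le(\kappa+\varepsilon)(Bc)_n\le4(\kappa+\varepsilon)c_{n-1}$. By
concavity, $y_n(\theta)\ge(1-2\theta/\pi)\,y_n(0)$. Hence the amplitudes
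$y_n(0)$ decay exponentially.

The operator $\cG$ is analytic in $\kappa$. By the implicit function
theorem the fixed point continues analytically to nearby $\kappa$. The
continued point attracts the original one, because the contraction
persists. It therefore lies in the closed invariant set $\Sigma$, and is
the unique fixed point there.

To treat the band edge, let $\chi$ be the indicator of the $N$ central
bonds, and take $x=N^{-1/4}\chi$. We have $\chi\cdot B\chi=4N-2$. Keeping
the first harmonic in $J$ and applying Jensen's inequality to $G_1$ gives
\[
J(x)\ge\frac{8\,\chi\cdot G_1\chi}{\pi^2N^{3/2}}
\ge\frac{8}{\pi^2\sqrt N}\,\frac{4-2/N}{1-\kappa(4-2/N)}
\ \longrightarrow\ \frac{8(8N-4)}{\pi^2\sqrt N}
\]
as $\kappa\to\frac14$. Since $N$ can be arbitrarily large,
$\max_\Sigma J\to\infty$. Then $\|y\|_4\to0$ by (\ref{UJ}), and
$y_0(0)\to0$ by concavity.

Finally, all of these arguments apply to (\ref{one}) if we replace $I$ by
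a point, $H$ by $1$, and $y$ by $\sqrt3A/2$. The two hyperplanes become
$z=0$ and $\zeta=0$, so (\ref{nine}) is not needed. We have proved the
following result.

\medskip\noindent\textbf{Theorem 1.} {\itshape
Let $K_2\ge0$, $K_4>0$ and $\omega>\wm$, and fix the even or the odd
symmetry.

(a) The infinite chain has exactly one single-humped ILM of frequency
$\omega$. It is exponentially localized.

(b) For every $x\in\Sigma$, the iterates $T^jx$ converge geometrically in
$L^4$ to the normalized profile of this ILM.

(c) The ILM is nondegenerate: $1-\cK$ is invertible on $X$. Its profile
$y$ is analytic in $\kappa=K_2/\omega^2$ on $[0,\frac14)$. For $K_2>0$ its
amplitude tends to zero as $\omega\downarrow\wm$, and $y$ tends to the
profile of the purely quartic chain as $\omega\to\infty$.

(d) The same statements hold for the one-harmonic equation (\ref{one}).}

\section{Comparison with the one-harmonic theory}

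We return to the general lattice (\ref{V}) and define
\begin{equation}
\Lambda=\sup_{\|x\|_4=1}J(x),\qquad
\Lambda_1=\sup_{|a|_4=1}a^3\cdot G_1a^3 . \label{Lam}
\end{equation}
For the chain we may instead take both suprema over the single-humped
profiles of one symmetry. They are then attained, by Section 3, and the
estimates below apply without change.

In the general case they are attained by a standard compactness argument;
compare \cite{AKK}. By duality, $\sqrt\Lambda$ is the norm of
$\cG^{1/2}:L^2\to L^4$. Take a maximizing sequence $h_j$ with
$\|h_j\|_2=1$. By (\ref{Gk}), $v_j=\cG^{1/2}h_j$ and $v_j'$ are bounded in
$L^2$. Also $\|v_j\|_4^4\le\|v_j\|_\infty^2\|v_j\|_2^2$, so
$\|v_j\|_\infty$ stays away from zero. After lattice translations and
passage to a subsequence, $h_j\to h$ weakly and
$v_j\to v=\cG^{1/2}h\ne0$ pointwise.

For a bounded, pointwise convergent sequence in $L^4$, the Brezis--Lieb
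lemma \cite{BL} states that $\|v_j\|_4^4-\|v_j-v\|_4^4\to\|v\|_4^4$. Hence
$1\le\|h\|_2^4+(1-\|h\|_2^2)^2$. This forces $\|h\|_2=1$, so the
convergence is strong. For $x=v/\sqrt\Lambda$ we get
$\sqrt\Lambda=(x^3,\cG^{1/2}h)\le\sqrt{J(x)}$, so $x$ is a maximizer. The
proof for $\Lambda_1$ is the same.

By (\ref{mono}) a maximizer of $J$ is a fixed point. By (\ref{UJ}) it
gives the ILM of least mean anharmonic energy. Likewise a maximizer $a$
for $\Lambda_1$ gives the solution $A=2a/\sqrt{3\Lambda_1}$ of (\ref{one})
of least mean anharmonic energy. Since $\langle\cos^4\theta\rangle=3/8$,
the two energies are
\begin{equation}
U(\omega)=\frac{\omega^4}{4\Lambda^2},\qquad
U_1(\omega)=\frac{\omega^4}{6\Lambda_1^2}. \label{UU}
\end{equation}

For a lower bound on $\Lambda$, insert $x=(8/3)^{1/4}a\cos\theta$ into
$J$. The first harmonic of $x^3$ contributes $\sqrt{3/2}\,\Lambda_1$. The
third contributes a positive amount, since $D^Ta^3\ne0$. So
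$\Lambda>\sqrt{3/2}\,\Lambda_1$, which means $U<U_1$.

For an upper bound, let $\|x\|_4=1$ and $\phi(\theta)=|x(\theta)|_4$, so
that $\langle\phi^4\rangle=1$. The Cauchy--Schwarz inequality for $G_1$
gives
\[
x(\theta)^3\cdot G_1x(\theta')^3
\le\Lambda_1\phi(\theta)^3\phi(\theta')^3 .
\]
By (\ref{Gk}), $\cG\le HG_1$, and the kernel (\ref{H}) is nonnegative.
Therefore
\begin{equation}
J(x)\le\Lambda_1\langle\phi^3H\phi^3\rangle\le\Lambda_0\Lambda_1,\qquad
\Lambda_0=\max_{\langle\phi^4\rangle=1}\langle\phi^3H\phi^3\rangle .
\label{upper}
\end{equation}

The last maximum is attained by compactness, at some $\phi_0\ge0$. It is
the problem of Section 2 for one quartic oscillator. Thus
$Y=\phi_0/\sqrt{\Lambda_0}$ is the positive solution of $-Y''=Y^3$ with
$Y'(0)=Y(\pi/2)=0$. Energy conservation gives
\[
Y(0)=\frac{2\sqrt2}{\pi}\int_0^1\frac{dr}{\sqrt{1-r^4}}
=\frac{\Gamma(1/4)^2}{2\pi^{3/2}} .
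\]
Together with $\langle Y'^2\rangle=\langle Y^4\rangle$, it also gives
$\Lambda_0^{-2}=\langle Y^4\rangle=Y(0)^4/3$. By (\ref{UU}) and
(\ref{upper}),
\begin{equation}
\frac{U}{U_1}\ge\frac{3}{2\Lambda_0^2}=\gamma,\qquad
\gamma=\frac{\Gamma(1/4)^8}{32\pi^6}=0.9705\ldots \label{gamma}
\end{equation}
This constant cannot be improved. Indeed,
$G_k\ge DD^T/k^2\ge(1-\wm^2/\omega^2)G_1/k^2$. The trial function
$x=a\phi_0$ then gives
$\Lambda\ge(1-\wm^2/\omega^2)\Lambda_0\Lambda_1$, so $U/U_1\to\gamma$ as
$\omega\to\infty$.

To compare frequencies, note that $G_1$ is nonincreasing in $\omega$. So
$U_1(\omega)/\omega^4$ is nondecreasing. Suppose that
$U(\omega)=U_1(\omega_1)$. Then $U_1(\omega_1)<U_1(\omega)$, so
$\omega_1<\omega$. Moreover
\[
U_1(\omega_1)\ge\gamma\,U_1(\omega)
\ge\gamma\,(\omega/\omega_1)^4\,U_1(\omega_1).
\]
This completes the proof of our second result.

\medskip\noindent\textbf{Theorem 2.} {\itshape
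For any lattice (\ref{V}) and any $\omega>\wm$, the least mean anharmonic
energies $U(\omega)$ of an exact ILM and $U_1(\omega)$ of a one-harmonic
ILM are attained, and
\[
\gamma\,U_1(\omega)\le U(\omega)<U_1(\omega).
\]
If $\omega_1>\wm$ and $U_1(\omega_1)=U(\omega)$, then
\[
1<\omega/\omega_1\le\gamma^{-1/4}<1.0076 .
\]
The constant $\gamma$ of (\ref{gamma}) is optimal for every such lattice.
The same statements hold separately for the even and the odd modes of
Theorem 1.}

\medskip
Here the frequencies are compared at equal anharmonic energy. The table in
\cite{HSK} compares them at nearly equal central amplitude, so the
discrepancies listed there measure a different quantity.

\section{Conclusion}

The even and the odd ILM of the hard quartic chain each form one analytic
branch, from the band edge to the purely quartic limit. Within their
symmetry classes the branches have no folds or bifurcations, and there are
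no other single-humped modes. Both can be obtained, with all harmonics and
on the infinite chain, by an iteration that needs only the harmonic
Green's function and an arbitrary single-humped start. The one-harmonic
theory of \cite{HSK} has the same uniqueness property. Its error obeys a
sharp bound that is independent of the amplitude, the lattice and the
dimension.

Odd anharmonicities, and the dc-shifts that they produce, are not covered.
Uniqueness and convergence are proved only for the chain and within the
class (\ref{cone}); modes with several humps also exist \cite{YD,AK}.
Attraction of the iteration does not imply dynamical stability, which we
have not studied.

\end{document}
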